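# On the lognormal law and the Lyapunov exponent of rays in a structured ocean

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of rays in a smooth, weakly random ocean led Wolfson and Tomsovic to propose that the trace of the stability matrix is lognormal, with a finite-range exponent that concentrates on a positive Lyapunov exponent. Later theory has replaced the medium by white noise of constant strength. We treat the deterministic ray equations themselves. For fluctuations of small strength $\epsilon$, we derive the limiting law of the trace at all ranges $r$ from $\epsilon^{-2/3}$ to $\epsilon^{-2}$ correlation lengths. It is a mixture of lognormal laws, governed by a clock that slows as the ray direction diffuses. For rays launched along the range axis it reduces to a single lognormal if and only if $r\ll\epsilon^{-14/9}$, and the law beyond that range is given explicitly. For oblique rays the exponent stops concentrating at $r\sim\epsilon^{-4/3}$. We also prove that the Lyapunov exponent of the model is zero with probability one, for every $\epsilon$ and every launch condition.

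## I. Introduction

The stability of acoustic rays controls both the amplitudes in a long-range wave front and the usefulness of that front for tomography. Wolfson and Tomsovic [1] studied it for rays refracted by a smooth Gaussian random potential of strength $\epsilon$. Their simulations indicated that the trace of the stability matrix $M$ is lognormal, so that the finite-range exponent $\nu=r^{-1}\ln|\mathrm{Tr}\,M|$ is Gaussian. They supported this with a heuristic argument about products of independent matrices. They concluded that the density of $\nu$ narrows as $r^{-1/2}$ onto a positive Lyapunov exponent shared by all rays.

The theory of this problem replaces the curvature of the potential along a ray by white noise of constant strength. Kulkarny and White [2] obtained that replacement as a limit on ranges of order $\epsilon^{-2/3}$, where the first caustics form. For the white-noise equation, Schomerus and Titov [3] computed the cumulants of the exponent and showed that its tails are not Gaussian. The large deviations have since been studied in detail [4], and exact results now exist for several coupled channels [5]. In the white-noise model the Lyapunov exponent is positive, and the core of the density is Gaussian at every long range.

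These results leave the question open for the rays themselves. A Gaussian law requires a diverging number of e-folding lengths, whereas the limit of Ref. [2] holds for a fixed number. Moreover, the noise strength is not constant. The direction of a ray diffuses, a process known as stochastic acceleration [6,7], and a tilted ray feels a weaker curvature noise. Stability is known to depend on the ray's action in a sound channel [8], but we know of no work that determines the effect of this diffusion on the law of the trace.

One objective of this article is to derive that law from the ray equations, with controlled errors. The result, Eq. (20), establishes the lognormal law of Ref. [1], locates the range at which it fails, and gives its replacement. The other objective is the limit of infinite range at fixed $\epsilon$. There the white-noise picture fails altogether, since the Lyapunov exponent vanishes, Eq. (30).

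Section II specifies the model. Section III develops an averaging identity and collects the white-noise results that are needed. Section IV derives the law of the trace and its consequences, and Sec. V treats the Lyapunov exponent. We close with a discussion.

## II. From ray model to range scales

With lengths measured in correlation lengths, the rays of Ref. [1] obey

$$\dot y=p,\qquad \dot p=-\epsilon V_y(y,r). \tag{1}$$

Here $V$ is a centered stationary Gaussian field with covariance $R(y,r)=e^{-y^2-r^2}$. Brackets denote averages over $V$, and $\mathbb E$ denotes averages over auxiliary Brownian motions.

A medium with unequal correlation lengths $L_y$ and $L_r$ leads to the same equations, with $\epsilon$ multiplied by $(L_r/L_y)^2$. The physical slope is then $pL_y/L_r$. Values of $p$ of order one are therefore compatible with the parabolic approximation when $L_r\gg L_y$.

It is convenient to set

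$$\eta=\epsilon^{1/3},\qquad t=\eta^2r,\qquad \tau=\eta^6r. \tag{2}$$

Thus $t$ measures range in e-folding lengths, and $\tau$ measures it on the scale over which $p$ diffuses. The letter $c$ denotes constants that may change from line to line.

We need one bound on the field. Let $Z$ be the supremum over the plane of all derivatives of $V$ of order at most four, in modulus, divided by $\sqrt{\ln(e+|y|+|r|)}$. Borell's inequality [9] on unit squares and a union bound give $\mathrm{Prob}(Z>x)\le ce^{-x^2/c}$.

Suppose a ray has $|y|,|p|\le\ell$ at some range in $[-r,r]$. Integrating Eq. (1) twice and using $\ln x\le x$ gives $|y|\le c(1+Z)^2(1+\ell+r)^4$ on that whole interval. Rays therefore exist at all ranges. If $U$ is one plus the largest of these derivatives met along the ray on the interval, then

$$U\le c(1+Z)^{3/2}\sqrt{\ln(2+\ell+r)}. \tag{3}$$

In Secs. III and IV we take $y_0=0$, fix $p_0$ and $T$, and assume that $\tau\le T$ and $\epsilon$ is small. We write $\Lambda=\ln(1/\epsilon)$. Constants may depend on $p_0$ and $T$, but not on $\epsilon$ or $r$.

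## III. Analysis Methods

### A. Stability matrix

Let $M=\partial(y_r,p_r)/\partial(y_0,p_0)$. The matrix $\hat M=\mathrm{diag}(1,\eta^{-2})\,M\,\mathrm{diag}(1,\eta^2)$ has the same trace and satisfies

$$\frac{d\hat M}{dr}=(\eta^2A-\eta V_{yy}B)\hat M,\qquad A=\begin{pmatrix}0&1\\0&0\end{pmatrix},\quad B=\begin{pmatrix}0&0\\1&0\end{pmatrix}. \tag{4}$$

Let $\mathsf Af$ be the derivative of $f(e^{\alpha A}\hat M)$ at $\alpha=0$, and define $\mathsf B$ likewise. Along a ray, a smooth function $f(p,\hat M,r)$ obeys

$$\frac{df}{dr}=\partial_rf+\eta^2\mathsf Af-\eta V_{yy}\mathsf Bf-\eta^3V_y\partial_pf. \tag{5}$$

Averaging this equation requires the first-order response to a change $V\to V+h$. Put $m=\partial y_r/\partial p_s$ and $\dot m=\partial p_r/\partial p_s$. Variation of constants gives

$$\begin{aligned}
&\Delta y_r=-\eta^3\int_0^r m\,h_y\,ds,\qquad \Delta p_r=-\eta^3\int_0^r\dot m\,h_y\,ds,\\
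&\Delta\hat M\,\hat M^{-1}=-\eta\int_0^r\begin{pmatrix}\eta^2m\dot m&-\eta^4m^2\\ \dot m^2&-\eta^2m\dot m\end{pmatrix}(h_{yy}+V_{yyy}\Delta y_s)\,ds,
\end{aligned}\tag{6}$$

with the fields evaluated at $(y_s,s)$. The matrix in the integrand is $B$ conjugated by the propagator of Eq. (4) from $s$ to $r$.

### B. Averaging along a deterministic ray

Let $R_j=\partial_y^jR$. Let $\Delta_j$ denote the response (6) to $h(y,s)=R_j(y_r-y,r-s)$, where $y_r$ is held fixed inside $h$. For a smooth function $F(p_r,\hat M)$ that grows at most polynomially together with its first derivatives,

$$\langle F\,\partial_y^jV(y_r,r)\rangle=\langle\Delta_jF+F\,\Delta_{j+1}y_r\rangle,\qquad j=1,2. \tag{7}$$

This is the Furutsu–Novikov formula [10]. The second term arises because the point $y_r$ depends on $V$.

To justify it, expand $V=\sum_i\xi_ie_i$ with independent standard normal $\xi_i$. For a partial sum, Eq. (7) with the truncated covariance is ordinary integration by parts in each $\xi_i$. By Lévy's maximal inequality, the supremum of $Z$ over all partial sums still has a Gaussian tail. At fixed $r$, all terms are bounded by $e^{c(1+Z)^{3/2}}$, by Eq. (3) and Gronwall's inequality. Dominated convergence then removes the truncation.

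Set $u=r-s$ and $\omega^2=\epsilon U$. The ray equations and their linearization imply

$$|y_r-y_s-p_ru|\le\omega^2u^2,\qquad |m-u|\le\omega^2u^3e^{\omega u},\qquad |\dot m-1|\le\omega^2u^2e^{\omega u}. \tag{8}$$

Every integrand in Eq. (6) is damped by $|R_j(y,u)|\le ce^{-u^2}$, and

$$\int_0^\infty(1+u)^ce^{c\omega u-u^2}du\le c'e^{c'\omega^2}.$$

The decay of the covariance thus overcomes the exponential instability of the ray. Define $\Xi=cUe^{c\epsilon U}$. By Eq. (3), each $L^q$ norm of $\Xi$ with $q<\infty$ is $O(\Lambda)$. Inserting Eq. (8) in Eq. (6) gives

$$\begin{aligned}
&\Delta_jy_r=\eta^3J_{j+1}+O(\eta^6\Xi),\qquad \Delta_jp_r=\eta^3I_{j+1}+O(\eta^6\Xi),\\
&\Delta_j\hat M\,\hat M^{-1}=-\eta I_{j+2}B+O(\eta^3\Xi),
\end{aligned}\tag{9}$$

where $I_j=\int_0^rR_j(p_ru,u)\,du$ and $J_j=\int_0^ruR_j(p_ru,u)\,du$. Note that $J_{j+1}=\partial_pI_j$.

Now apply Eq. (7) to the last two terms of Eq. (5). Up to the errors in Eq. (9),

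$$\begin{aligned}
-\eta\langle V_{yy}\mathsf Bf\rangle&\simeq\langle\eta^2I_4\mathsf B^2f-\eta^4I_3\partial_p\mathsf Bf-\eta^4J_4\mathsf Bf\rangle,\\
-\eta^3\langle V_y\partial_pf\rangle&\simeq\langle-\eta^6\partial_p(I_2\partial_pf)+\eta^4I_3\mathsf B\partial_pf\rangle.
\end{aligned}\tag{10}$$

The mixed terms cancel. This cancellation will make the stretching noise independent of the diffusion of $p$. Up to errors $O(e^{-r})$, the integrals $-I_2$, $-J_3$ and $I_4$ equal $D_1$, $D_1'$ and $D_2$, where

$$D_1(p)=\sqrt\pi\,(1+p^2)^{-3/2},\qquad D_2(p)=6\sqrt\pi\,(1+p^2)^{-5/2}. \tag{11}$$

We conclude that

$$\frac{d\langle f\rangle}{dr}=\langle\partial_rf+\mathcal Gf+\mathcal E\rangle,\qquad \mathcal G=\eta^2(\mathsf A+D_2\mathsf B^2)+\eta^6\partial_pD_1\partial_p, \tag{12}$$

with

$$|\mathcal E|\le c\,\Xi\left[(\eta^4+\eta^2e^{-r})|f|_M+\eta^6|f|_{Mp}+(\eta^9+\eta^6e^{-r})|f|_p\right]. \tag{13}$$

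Here $|f|_M$ is the sum of the moduli of the first and second derivatives along $\mathsf A$, $\mathsf B$ and $[\mathsf A,\mathsf B]$. Similarly, $|f|_p$ collects the first and second $p$ derivatives, and $|f|_{Mp}$ the mixed second derivatives. All are evaluated at the current state of the ray.

Take $f=(1+p^2)^n$, for which $|f|_p\le cf^{1-1/2n}$. Hölder's inequality bounds $d\langle f\rangle/dr$ by $c(\eta^6+\Lambda\eta^6e^{-r})\langle f\rangle$, so

$$\langle(1+p_r^2)^n\rangle\le c_n. \tag{14}$$

Powers of $1+p^2$ in Eq. (13) are therefore harmless, and we omit them from error bounds below.

### C. Stochastic analysis results

For frozen $p$, the operator $\mathsf A+D_2\mathsf B^2$ generates the white-noise matrix $G_p(t)$ defined by

$$dG=AG\,dt+\sqrt{2D_2(p)}\,BG\,dW,\qquad G(0)=1. \tag{15}$$

The matrices $B$, $[A,B]$ and $[A,[A,B]]$ span the traceless matrices. By Hörmander's theorem [11], $G_p(t)$ has a density on $SL(2,\mathbb R)$ for $t>0$.

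First take $D_2=1$ and follow a vector $(a,b)=e^\rho(\cos\theta,\sin\theta)$, on which $\mathsf A=b\partial_a$ and $\mathsf B=a\partial_b$. The angle modulo $\pi$ is an irreducible hypoelliptic diffusion on a circle, so it mixes exponentially. Its Poisson equation thus has a smooth solution for any smooth source of zero stationary mean. Hence there are smooth $\pi$-periodic functions $\phi(\theta)$ and $\chi(\theta)$, and constants $\gamma_1$ and $\gamma_2$, such that $\psi=\rho+\phi$ satisfies

$$(\mathsf A+\mathsf B^2)\psi=\gamma_1,\qquad (\mathsf A+\mathsf B^2)\chi=(\mathsf B\psi)^2-\gamma_2/2. \tag{16}$$

By Itô's formula, $\gamma_1$ and $\gamma_2$ are the growth rates of the mean and variance of $\rho$. Their values in this normalization are [3]

$$\gamma_1=(3/2)^{1/3}\sqrt\pi/\Gamma(1/6)\approx0.3645,\qquad \gamma_2\approx0.401. \tag{17}$$

For general $p$, put

$$\kappa(p)=D_2^{1/3}=\kappa_0(1+p^2)^{-5/6},\qquad \kappa_0=(6\sqrt\pi)^{1/3}.$$

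The substitution $b\to b/\kappa$ turns $\mathsf A+D_2\mathsf B^2$ into $\kappa(\mathsf A+\mathsf B^2)$. From now on, $\psi$ and $\chi$ are evaluated at $(a,b/\kappa(p))$. Following the perturbed test function method [12], define $g_k=e^{ik\psi}(1+k^2\chi)$ for real $|k|\le1$. Equation (16) gives

$$(\mathsf A+D_2\mathsf B^2)g_k=\kappa\left[zg_k+O(|k|^3)\right],\qquad z=ik\gamma_1-k^2\gamma_2/2. \tag{18}$$

Linear vector fields send $\psi$ and $\chi$ to smooth functions of the angle. This covers $\partial_p$, which acts as $-(\kappa'/\kappa)b\partial_b$. The first and second derivatives of $\psi$ are therefore $O(1)$, and those of $g_k$ are $O(|k|)$, up to powers of $1+p^2$.

## IV. Fluctuations

Let $P$ be the diffusion with generator $\partial_pD_1\partial_p$, started at $p_0$, and let $N$ be an independent standard normal variable. Define a clock $S$ and a variable $Y$ by

$$S=t\int_0^1\kappa(P(\tau u))\,du,\qquad Y=\gamma_1S+\sqrt{\gamma_2S}\,N. \tag{19}$$

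Our first main result is the following. *For fixed $p_0$, $T$ and $k_0$, as $\epsilon\to0$ and $t\to\infty$ in any manner with $\tau\le T$,*

$$\sup_{|k|\le k_0/(\sqrt t+t\tau)}\left|\left\langle e^{ik\ln|\mathrm{Tr}\,M|}\right\rangle-\mathbb E\,e^{ikY}\right|\longrightarrow0. \tag{20}$$

By Lévy's continuity theorem, $\ln|\mathrm{Tr}\,M|$ and $Y$ then have the same limit laws under any centering and any scale of order at least $\sqrt t+t\tau$. We prove Eq. (20) first for the length of a tangent vector, then for the norm of $\hat M$, and then for the trace.

### A. Growth of a tangent vector

Fix the final range $r$ and a unit vector $v$. For $0\le s\le r$, define

$$w(p,s)=\mathbb E_p\exp\left[z\eta^2\int_0^{r-s}\kappa(P(\eta^6s'))\,ds'\right].$$

Then $w(p,r)=1$ and $w(p_0,0)=\mathbb E\,e^{ikY}$. The Feynman–Kac formula gives

$$\partial_sw+\eta^6\partial_pD_1\partial_pw+\eta^2z\kappa w=0.$$

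The functions $D_1'$, $\sqrt{D_1}$ and $\kappa$ have bounded derivatives of all orders. The derivatives of $P$ with respect to its starting point therefore have bounded moments up to time $T$. Since $\mathrm{Re}\,z\le0$,

$$|\partial_p^jw|\le cQ^j\quad(j=0,1,2),\qquad Q=1+|k|t. \tag{21}$$

Apply Eq. (12) to $f=g_kw$, with $(a,b)=\hat Mv$. By Eqs. (18) and (21),

$$(\partial_s+\mathcal G)f=O(\eta^2|k|^3+\eta^6|k|Q),$$

while $|f|_M=O(|k|)$, $|f|_{Mp}=O(|k|Q)$ and $|f|_p=O(Q^2)$. At the two ends of the interval, $f$ differs by $O(|k|)$ from $\mathbb E\,e^{ikY}$ and from $e^{ik\ln|\hat Mv|}$, respectively. Integration over $s$ yields, for $t\ge1$,

$$\left|\langle e^{ik\ln|\hat Mv|}\rangle-\mathbb E\,e^{ikY}\right|\le c\left[|k|+t|k|^3+\Lambda\left(\eta^2t|k|+\eta^4t|k|Q+\eta^3Q^2\right)\right]. \tag{22}$$

For the values of $k$ in Eq. (20),

$$t|k|\le k_0\min(\sqrt t,1/\tau)\le k_0(t/\tau)^{1/3}=k_0\eta^{-4/3}.$$

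The right side of Eq. (22) is thus $O(t^{-1/2}+\Lambda\eta^{1/3})$, which tends to zero.

### B. From the vector to the trace

Applying Eq. (12) to $f=\psi$ gives, uniformly in $v$,

$$\langle\ln|\hat Mv|\rangle=\gamma_1\eta^2\int_0^r\langle\kappa(p_s)\rangle\,ds+O(1+\Lambda\eta^2t). \tag{23}$$

The leading term does not depend on $v$. The average of $\ln|\hat Mv|$ over unit vectors is at least $\ln\|\hat M\|-\ln2$, because the average of $\ln|\cos\theta|$ is $-\ln2$. The nonnegative variable $\ln\|\hat M\|-\ln|\hat Mv|$ therefore has mean $O(1+\Lambda\eta^2t)$ for each $v$. Multiplied by $|k|$, this tends to zero, so the norm may replace the vector length.

Since $|\mathrm{Tr}\,M|\le2\|\hat M\|$, it remains to show that the trace is rarely much smaller than the norm. With $|\cdot|$ the Euclidean matrix norm, we claim

$$\lim_{\alpha\to0}\ \limsup_{\epsilon\to0}\ \mathrm{Prob}\left(|\mathrm{Tr}\,\hat M|\le\alpha|\hat M|\right)=0. \tag{24}$$

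Let $\Theta(\hat M)\in[0,1]$ be a smooth function of $\mathrm{Tr}\,\hat M/|\hat M|$. Choose it equal to one when that ratio is at most $\alpha$ in modulus, and zero when it exceeds $2\alpha$. On the last stretch $r-\eta^{-2}\le s\le r$, take

$$f(p,\hat M,s)=\mathbb E\,\Theta\big(G_p(\eta^2(r-s))\hat M\big).$$

This function is annihilated by $\partial_s+\eta^2(\mathsf A+D_2\mathsf B^2)$. Its derivatives in Eq. (13) are bounded for fixed $\alpha$, because $\Theta$ is homogeneous of degree zero and $G_p$ and its $p$ derivatives have bounded moments. By Eq. (12), $\langle f\rangle$ changes by $O(\Lambda\eta^2)$ over the stretch. With Eq. (14), the upper limit in Eq. (24) is then at most

$$\frac c{\ell^2}+\sup_{|p|\le\ell,\ |\Pi|=1}\mathrm{Prob}\left(|\mathrm{Tr}\,G_p(1)\Pi|\le2\alpha|G_p(1)\Pi|\right)$$

for any $\ell$, where $\Pi$ runs over real $2\times2$ matrices.

The supremum tends to zero with $\alpha$. Otherwise, compactness and Fatou's lemma would give $p$ and $\Pi\ne0$ for which $\mathrm{Tr}\,G_p(1)\Pi=0$ with positive probability. That equation defines a null subset of $SL(2,\mathbb R)$, whereas $G_p(1)$ has a density. Letting $\ell\to\infty$ proves Eq. (24). Since $k\to0$, Eq. (20) follows.

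### C. Limiting densities

As $\tau\to0$, the process $(P(\tau u)-p_0)/\sqrt\tau$ converges to $\sqrt{2D_1(p_0)}\,W(u)$, where $W$ is a standard Brownian motion independent of $N$. The limit laws at small $\tau$ follow by expanding $\kappa$ in Eq. (19).

Consider first $p_0=0$, the launch condition simulated in Ref. [1]. Since $\kappa=\kappa_0[1-\tfrac56p^2+O(p^4)]$,

$$S=\kappa_0t\left[1-\tfrac53\sqrt\pi\,\tau\left(\int_0^1W^2du+o(1)\right)\right]$$

in law. Define

$$\begin{aligned}
&\nu_*=\gamma_1\kappa_0\epsilon^{2/3}\approx0.802\,\epsilon^{2/3},\qquad \sigma_*^2=\gamma_2\kappa_0\epsilon^{2/3}\approx0.88\,\epsilon^{2/3},\\
&\lambda=\tfrac53\sqrt\pi\,\nu_*\epsilon^2r^{3/2}/\sigma_*\approx2.52\,\epsilon^{7/3}r^{3/2}.
\end{aligned}\tag{25}$$

If $\lambda$ tends to a finite limit, also denoted $\lambda$, then

$$\frac{\ln|\mathrm{Tr}\,M|-\nu_*r}{\sigma_*\sqrt r}\ \Longrightarrow\ N-\lambda\int_0^1W^2du. \tag{26}$$

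By the Cameron–Martin formula, the limit has characteristic function $e^{-k^2/2}\big(\cosh\sqrt{2ik\lambda}\big)^{-1/2}$. Its third cumulant is $-8\lambda^3/15$. If $\lambda\to\infty$ while $\tau\to0$, the left side of Eq. (26) divided by $\lambda$ converges to $-\int_0^1W^2du$.

For fixed $p_0\neq0$ and $\tau\to0$, the linear term of $\kappa$ dominates. The variable $\int_0^1W\,du$ is normal with variance $1/3$. Hence $\nu$ is asymptotically normal, centered at $\gamma_1\kappa(p_0)\epsilon^{2/3}$, with

$$\sigma_\nu^2=\frac{\gamma_2\kappa(p_0)\,\epsilon^{2/3}}{r}+\frac23\gamma_1^2\kappa'(p_0)^2D_1(p_0)\,\epsilon^{10/3}r. \tag{27}$$

The density narrows only up to $r\sim\epsilon^{-4/3}$, and afterwards broadens as $r^{1/2}$.

For any $p_0$, if $\tau$ tends to a positive limit, then

$$\epsilon^{-2/3}\nu\ \Longrightarrow\ \frac{\gamma_1}{\tau}\int_0^\tau\kappa(P(s))\,ds. \tag{28}$$

This limit is bounded. It is also nondegenerate, because $P$ has full support in path space. It is therefore not Gaussian.

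Together, these cases give a sharp criterion. By the convergence of types, no other normalization can turn a non-Gaussian limit into a Gaussian one. *For $p_0=0$ and $\epsilon^{-2/3}\ll r\le T\epsilon^{-2}$, the variable $\ln|\mathrm{Tr}\,M|$ is asymptotically normal if and only if $r\ll\epsilon^{-14/9}$.*

The large-$\tau$ behavior of Eq. (28) is also explicit. The diffusion $P$ is recurrent, with invariant measure $dp$. Its resolvent density at the origin is the reciprocal of

$$\inf_{\varphi(0)=1}\int(D_1\varphi'^2+\zeta\varphi^2)\,dp.$$

Rescale $p=\zeta^{-1/5}x$ and let $\zeta\to0$. The coefficient increases to $\sqrt\pi|x|^{-3}$, for which the minimizer is proportional to $x^2K_{4/5}(\tfrac25\pi^{-1/4}|x|^{5/2})$. The resolvent density is consequently asymptotic to $c_0\zeta^{-4/5}$, with

$$c_0=\frac{5^{3/5}\,\Gamma(4/5)}{2\pi^{1/10}\,\Gamma(1/5)}.$$

For a one-dimensional diffusion with this behavior, the Darling–Kac theorem [13] states that $\tau^{-4/5}\int_0^\tau\kappa(P)\,ds$ converges in law to $c_0(\int\kappa\,dp)\,\mathcal M$ whenever $\kappa$ is integrable. Here $\mathcal M$ is the Mittag-Leffler variable with moments $n!/\Gamma(1+4n/5)$. Taking $\epsilon\to0$ first and $\tau\to\infty$ second, we obtain

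$$\frac{\ln|\mathrm{Tr}\,M|}{\epsilon^{4/15}r^{4/5}}\ \Longrightarrow\ c_*\mathcal M,\qquad c_*=\gamma_1\kappa_0c_0\frac{\sqrt\pi\,\Gamma(1/3)}{\Gamma(5/6)}\approx1.00. \tag{29}$$

Laws of this type are familiar from intermittent maps [14].

## V. The Lyapunov exponent

Equation (29) suggests that the growth is ultimately slower than exponential. This can be proved without assuming weak fluctuations. Our second main result is that *for every $\epsilon>0$ and every launch condition $x=(y_0,p_0)$, with probability one,*

$$\lim_{r\to\infty}\frac1r\ln\|M(r)\|=0. \tag{30}$$

In particular, $r^{-1}\ln|\mathrm{Tr}\,M|$ cannot have a positive limit. In this section $\epsilon$ is fixed, and constants may depend on $\epsilon$ and $V$.

### A. Escape from bounded slopes

Consider the field as seen from the ray, together with $p$. This pair evolves by a flow that preserves the infinite measure $\mu=\mathrm{Prob}\times dp$. To see this, average the launch point over $[0,1)$ and sort the rays by the unit interval in which they arrive. Then shift each interval back by stationarity and apply Liouville's theorem.

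The ergodic theorem for $\sigma$-finite measures [15] applies to any function in $L^2(\mu)$. Its forward and backward range averages converge almost everywhere to the same limit, namely its projection on the invariant functions. We show that this limit is always zero. The idea is Hopf's [16], with Møller's wave operators of scattering theory in place of stable and unstable manifolds.

Let $F^\pm(V,x)$ be the upper limits of the forward and backward averages of $F=1/(1+p^2)$. For almost every $V$, we have $F^+(V,\cdot)=F^-(V,\cdot)$ almost everywhere. Let $h(y,s)=R(y-y',s-r')$, with rational center $(y',r')$. By the Cameron–Martin theorem [9], the laws of $V$ and $V+\alpha h$ are equivalent. The same equality therefore holds for $V+\alpha h$, for all such $h$ and all rational $\alpha$. Fix a field $V$ with these properties.

Let $\Phi_r^V$ be the ray map from range $0$ to range $r$, and put $\Omega_{\alpha,r}=(\Phi_r^{V+\alpha h})^{-1}\circ\Phi_r^V$. With $e_2=(0,1)^T$, differentiation gives

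$$\partial_r\Omega_{\alpha,r}(x)=\epsilon\alpha\,h_y(y_r,r)\left[D\Phi_r^{V+\alpha h}(\Omega_{\alpha,r}x)\right]^{-1}e_2, \tag{31}$$

where $y_r$ belongs to the ray of $V$ launched at $x$.

By Eq. (3), the first two derivatives of the ray maps in $(\alpha,x)$ are at most $\exp(c|r|\sqrt{\ln|r|})$ for large $|r|$, locally uniformly. The derivatives of $h$ are at most $ce^{-(r-r')^2}$. Thus $\Omega_{\alpha,r}$ converges as $r\to\pm\infty$, locally in $C^1$ jointly in $(\alpha,x)$. The same holds for its inverse, on exchanging the two fields. The limits $\Omega_\alpha^\pm$ are area-preserving diffeomorphisms, equal to the identity at $\alpha=0$.

The same bounds show that the ray of $V+\alpha h$ launched at $\Omega_\alpha^\pm x$ approaches the ray of $V$ launched at $x$. Their distance is $O(e^{-r^2/2})$ as $r\to\pm\infty$. Hence

$$F^\pm(V+\alpha h,\Omega_\alpha^\pm x)=F^\pm(V,x).$$

Write $g=F^+(V,\cdot)$. For a compactly supported $C^1$ function $\varphi$, both integrals $\int g\,\varphi\circ\Omega_\alpha^\pm\,dx$ equal $\int F^+(V+\alpha h,\cdot)\,\varphi\,dx$. Subtract them, divide by $\alpha$, and let $\alpha\to0$ through the rationals. This gives

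$$\int g\,X_h\cdot\nabla\varphi\,dx=0,\qquad X_h(x)=\epsilon\int_{-\infty}^\infty h_y(y_s,s)\,M(s)^{-1}e_2\,ds. \tag{32}$$

The field $X_h$ is $C^1$. It is divergence free, being the Hamiltonian field of a multiple of the Melnikov integral $\int h(y_s,s)\,ds$.

These fields span the plane at every $x$. Otherwise some $v\ne0$ has zero symplectic product with all of them. If $a_s$ is the first component of $M(s)v$, this means that $\int h_y(y_s,s)\,a_s\,ds=0$ for all rational centers, and by continuity for all centers. Multiplying by $y'$ and integrating over $y'$ gives

$$\int e^{-(s-r')^2}a_s\,ds=0\quad\text{for all }r'.$$

The two-sided Laplace transform of $e^{-s^2}a_s$ then vanishes. Thus $a_s\equiv0$ and $v=0$, a contradiction.

Locally, each coordinate vector field is therefore a combination of two fields $X_h$ with $C^1$ coefficients. Absorbing those coefficients into $\varphi$ in Eq. (32) shows that $\nabla g=0$ as a distribution, so $g$ is constant almost everywhere. Since $F^+\in L^2(\mu)$ and the $p$ axis has infinite measure, the constant is zero.

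On an invariant set of finite positive measure, $F^+$ would have the same positive integral as $F$. No such set can exist. Every invariant function in $L^2(\mu)$ is then zero, since its modulus exceeds any positive level on an invariant set of finite measure. The range average of every function in $L^2(\mu)$ consequently vanishes almost everywhere.

### B. Growth of the stability matrix

For a tangent vector $(\delta y,\delta p)$, set

$$a=\delta y,\qquad b=\delta p+q_1\delta y,\qquad q_1=\frac{\epsilon pV_y}{1+p^2}.$$

Using Eq. (1), the linearized equations become

$$\dot a=b-q_1a,\qquad \dot b=q_1b+q_2a,\qquad q_2=\epsilon\frac{pV_{yr}-V_{yy}}{1+p^2}-\frac{\epsilon^2V_y^2}{(1+p^2)^2}. \tag{33}$$

Both $q_1$ and $q_2$ belong to $L^2(\mu)$. For any $\beta>0$,

$$\frac d{dr}\ln\sqrt{\beta^2a^2+b^2}\le\frac\beta2+|q_1|+\frac{|q_2|}{2\beta}.$$

The last two terms have zero range average by Sec. V A. The change of variables does not affect the exponent, since $q_1=O(\sqrt{\ln r})$ by Eq. (3). Hence $\nu_L(V,x)=\limsup r^{-1}\ln\|M\|$ is at most $\beta/2$. Since $\beta$ is arbitrary and $\|M\|\ge1$, Eq. (30) holds for almost every $V$ and almost every $x$.

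Finally, fix $x$, for example with $p_0=0$. Repeat the construction of $\Omega_\alpha^+$ with $\alpha\in\mathbb R^2$ and a pair $h=(h_1,h_2)$. The stability matrices $M$ and $M'$ of two corresponding rays satisfy equations whose coefficients differ by $O(e^{-r^2/3})$. The product $M^{-1}M'$ therefore converges to a matrix of unit determinant, and

$$\nu_L(V+\alpha\cdot h,x)=\nu_L\big(V,(\Omega_\alpha^+)^{-1}x\big).$$

The spanning argument applies equally to integrals over $s>0$. For some pair $h$, the map $\alpha\mapsto(\Omega_\alpha^+)^{-1}x$ is thus a local diffeomorphism at $\alpha=0$.

Let $\mathcal B_h$ be the set of fields for which this holds, $\nu_L(V,\cdot)=0$ almost everywhere, and $\nu_L(V,x)>0$. If $V\in\mathcal B_h$, then $\nu_L(V+\alpha\cdot h,x)=0$ for almost all small $\alpha$. Hence $\mathcal B_h$ meets every plane parallel to $h_1$ and $h_2$ in a locally null set, which is null. The Gaussian measure has absolutely continuous conditional laws on those planes, so $\mathcal B_h$ has probability zero. There are countably many pairs $h$, and Eq. (30) follows.

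## VI. Discussion and Summary

The lognormal law of Ref. [1] holds for the deterministic rays of its model, with the mean and variance in Eq. (25). At $\epsilon=5\times10^{-3}$, that equation gives $\nu_*=0.0234$, close to the value $0.0232$ reported there. At the longest range simulated there, $r=320$, it gives $\lambda\approx0.06$. The simulations thus lay well inside the Gaussian regime. The variance in Eq. (25) is the white-noise value [3]. It is about 7% below the value that the argument of Ref. [1] infers from the second moment of the trace, which is controlled by the non-Gaussian tail.

The law does not extend to arbitrary range. The stretching noise averages out as $r^{-1/2}$, but differences between the clocks of different rays accumulate. They become comparable to the noise at $r\sim\epsilon^{-4/3}$ for oblique rays, and at $r\sim\epsilon^{-14/9}$ for axial rays, whose clock rate starts at a maximum. Eventually a ray spends a vanishing fraction of its range at bounded slope. The positive number usually called the Lyapunov exponent of this model is therefore an intermediate-range value, and the true exponent is zero.

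These results have limits. Equation (20) describes typical fluctuations and does not determine the small fraction of nearly stable rays. The $r^{4/5}$ law is established only with $\epsilon\to0$ taken first; at fixed $\epsilon$ we have proved only the sublinear growth of $\ln\|M\|$ in Eq. (30). In an isotropic medium, corrections of order $p^2$ are comparable to the error of the parabolic approximation, so their coefficients apply physically to media elongated in range. We expect a similar clock to govern rays in a sound channel, where the action diffuses, but have not proved it.
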